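\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=red]{hyperref}

\newcommand{\om}{\omega}
\newcommand{\ii}{\sqrt{-1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathscr H}
\newcommand{\DD}{\mathscr D}
\newcommand{\hD}{\widehat{\mathscr D}}
\newcommand{\RR}{\mathscr R}
\newcommand{\cinf}{\mathscr C^\infty}
\newcommand{\Tau}{\mathcal T}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dive}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
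\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Parallel transport in geometric quantization\\
without Bergman kernel asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Ioos, according to which the parallel
transport of quantum states along a path of compatible complex structures has
a full expansion as a Toeplitz operator, with an explicit first coefficient.
The proof covers almost complex structures, auxiliary vector bundles and
arbitrary Toeplitz connections. It uses no asymptotics of Schwartz kernels,
and rests on the commutation relations of covariant derivatives and on the
Jordan decomposition of the commutator with the Laplacian.
\end{abstract}

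\section{Introduction}

Geometric quantization starts from a classical phase space, which will be here
a compact symplectic manifold $(X,\om)$ of dimension $2n$, and from a
Hermitian line bundle with Hermitian connection $(L,h^L,\nabla^L)$ whose
curvature $R^L$ obeys the \emph{prequantization condition}
\begin{equation}\label{preq}
\om=\frac{\ii}{2\pi}R^L\,.
\end{equation}
Each complex structure compatible with $\om$ turns $L$ into a holomorphic line
bundle, and the \emph{quantum states} at level $p\in\N^*$ are the holomorphic
sections of $L^p:=L^{\otimes p}$. Classical mechanics is expected to reappear
in the \emph{semi-classical limit} $p\to+\infty$.

To understand the role of the complex structure, let $\{J_t\}_{t\in[0,1]}$ be
a smooth path of compatible complex structures and set $X_t:=(X,J_t)$. Write
$\HH_{p,t}$ for the space of holomorphic sections of $L^p$ over $X_t$, and
$P_{p,t}$ for the $L^2$-orthogonal projection onto it. For $p$ at least equal
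to some $p_0$, these spaces form a vector bundle over $[0,1]$. It carries the
\emph{$L^2$-connection} $P_{p,t}\,\partial_t$, whose parallel transport we
denote by $\Tau_{p,t}:\HH_{p,0}\to\HH_{p,t}$.

The same construction can be made in each tangent space. Projecting
$\partial_t$ onto $T^{(0,1)}X_t$ along $T^{(1,0)}X_t$, and identifying
$T^{(0,1)}X_t$ with $T^{(1,0)*}X_t$ through the metric $\om(\cdot,J_t\cdot)$,
we obtain a parallel transport $\tau^{K_X}_t:K_{X,0}\to K_{X,t}$ between the
\emph{canonical line bundles} $K_{X,t}:=\det(T^{(1,0)*}X_t)$. A second
isomorphism $\det(\overline{\Pi_t^0}):K_{X,0}\to K_{X,t}$ comes from the
projection $\overline{\Pi_t^0}$ onto $T^{(0,1)}X_t$ along $T^{(1,0)}X_0$. The
purpose of this paper is to give a simpler proof of the following result of
Ioos \cite[Th.\,1.1]{Ioo}.

\begin{theorem}\label{mainintro}
There are functions $\mu_{l,t}\in\cinf(X,\C)$, $l\in\N$, depending smoothly on
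$t\in[0,1]$, and constants $C_k>0$, $k\in\N$, such that the estimate
\begin{equation}
\Big\|\Tau_{p,t}-\sum_{l=0}^{k-1}p^{-l}P_{p,t}\,\mu_{l,t}\,P_{p,0}\Big\|
\leq C_k\,p^{-k}
\end{equation}
holds in operator norm for all $k\in\N$, $p\geq p_0$ and $t\in[0,1]$. The
first coefficient satisfies
\begin{equation}
\overline{\mu}_{0,t}^{\,2}=\det(\overline{\Pi_t^0})^{-1}\tau^{K_X}_t
\in\End(K_{X,0})\simeq\C\,.
\end{equation}
\end{theorem}

We prove in Theorem \ref{main} the general version \cite[Th.\,3.16]{Ioo}, in
which the $J_t$ need not be integrable, $L^p$ is twisted by a vector bundle,
and the $L^2$-connection is replaced by any \emph{Toeplitz connection}. This is
the statement from which Ioos derives his trace formula for symplectic maps and
its application to Witten's asymptotic conjecture, which we do not revisit.

The proof in \cite{Ioo} takes as its input the complete near-diagonal expansion
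of the generalized Bergman kernel, due to Ma and Marinescu \cite{MM08a} and to
Lu, Ma and Marinescu \cite{LMM17}. It composes the Gaussian models attached to
two complex structures, then extends to this situation the characterization of
Toeplitz operators by their kernels given in \cite{MM08b}. For integrable
complex structures and with the metaplectic correction, Charles had shown
earlier in \cite[Th.\,7.1]{Cha07} and \cite{Cha16} that the parallel transport
is a Fourier integral operator. His calculus relies on the asymptotics of the
Szeg\H{o} kernel and on the complex stationary phase lemma.

Our proof needs none of these tools. It uses only the standard theory of
elliptic operators on a compact manifold, and is built on two facts about
differential operators, where a covariant derivative is counted as $\sqrt p$.
\begin{itemize}
\item To all orders in $1/p$, we have $P_{p,t}(\partial_tP_{p,t})=P_{p,t}S$ for
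a formal series of differential operators $S$ (Proposition \ref{Pdot}).
\item For any such series $D$, the operator $P_{p,t}DP_{p,0}$ has a Toeplitz
expansion. It is obtained by moving the derivatives along $T^{(1,0)}X_t$ to the
left and those along $T^{(0,1)}X_0$ to the right (Proposition \ref{order}).
\end{itemize}
Both come from the observation that, modulo terms of any given size, the
commutator with the rescaled Laplacian has a Jordan decomposition with integer
eigenvalues. Half-integer powers of $p$ do not enter the expansions, and the
first coefficient is read off from a single commutator.

Several ingredients of the argument are borrowed. The removal of derivatives
next to a Bergman projection by integration by parts goes back to Tuynman
\cite{Tuy87}, and Andersen applied it to Hitchin connections in \cite{And06}.
Our way of counting derivatives is that of the Heisenberg calculus of Folland
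and Stein \cite{FS74}. Rescaled covariant derivatives appear as ladder
operators in the work of Charles on Landau levels \cite{Cha20}, which is based
on kernel expansions. On a K\"ahler manifold, Adachi, Ishiki and Kanno
\cite{AIK22} compute the first terms of a product of Toeplitz operators from
the spectral gap and operator identities. Inverting the commutator with a
Hamiltonian across a spectral gap is the basic device of adiabatic
perturbation theory, see for instance \cite{Kat50,PST03}. In flat space, the
leading term of $S$ is adjoint to the second order operator in the connection
of Axelrod, Della Pietra and Witten \cite{ADW91}, whose parallel transport
along geodesics was computed by Kirwin and Wu \cite{KW06}. Finally, the
transversality of $T^{(1,0)}X_t$ and $T^{(0,1)}X_0$ is already essential in
\cite{Cha07,Ioo}, and our last step, which solves transport equations and
applies Gr\"onwall's lemma, is the one of \cite[\S\,3.3]{Ioo}.

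In Section \ref{diffsec}, we describe the general setting and study how
differential operators act on the quantum spaces. In Section \ref{toepsec}, we
establish the two facts above and deduce Theorem \ref{mainintro} in its general
form.

\section{Quantum bundles and differential operators}\label{diffsec}

In Section \ref{setting}, we define the quantum bundle over a path and its
Toeplitz connections. In Section \ref{weightsec}, we filter differential
operators by their size on the quantum spaces. In Section \ref{degsec}, we
decompose them under the commutator with the Laplacian.

\subsection{Setting}\label{setting}

Let $(X,\om)$ and $(L,h^L,\nabla^L)$ be as in \eqref{preq}, and let
$\{J_t\}_{t\in[0,1]}$ be a smooth path of compatible \emph{almost} complex
structures. The metric $g_t:=\om(\cdot,J_t\cdot)$, which we extend
$\C$-bilinearly to $TX_\C$, has volume form $\om^n/n!$ for all $t$.

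Let $(E,h^E,\nabla^E)$ be a Hermitian vector bundle with Hermitian connection
over $[0,1]\times X$, and let $\Psi$ be a Hermitian endomorphism of $E$. We
identify $E_t:=E|_{\{t\}\times X}$ with $E_0$ by parallel transport in the
variable $t$. Then $\nabla^E_{\partial_t}$ becomes $\partial_t$, also denoted
by a dot, and all our operators act in the Hilbert space
$L^2(X,L^p\otimes E_0)$, which is independent of $t$. We write $\nabla$ for the
induced connection on $L^p\otimes E_0$ along $X$ at time $t$. It differs from
the one at time $0$ by an $\End(E_0)$-valued $1$-form independent of $p$.

This setting includes the \emph{prequantized fibrations} of \cite{Ioo}, that
is, fibrations with compact fibre carrying a Hermitian line bundle with
connection whose curvature $R^L$ is non-degenerate along the fibres. Indeed,
pull back such a fibration by a path in its base, and let $\partial_t^H$ be the
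lift of $\partial_t$ which is $R^L$-orthogonal to the fibres. Its flow
identifies the total space with $[0,1]\times X$. As
$R^L(\partial_t^H,\cdot)=0$, parallel transport along this flow identifies
$(L,h^L,\nabla^L)$ with a pullback from $X$.

We work with the following rescaling of the \emph{renormalized Bochner
Laplacian}, where the adjoint is taken with respect to $g_t$,
\begin{equation}\label{Hdef}
H:=\frac{1}{4\pi p}\big(\nabla^*\nabla-2\pi np-\Psi\big)\,.
\end{equation}
For each $p$ and $t$, it is elliptic and self-adjoint. Guillemin and Uribe
\cite{GU88} and Ma and Marinescu \cite[Cor.\,1.2]{MM02} showed that its
spectrum lies in $[-C/p,C/p]\cup[1-C/p,+\infty[$ for some $C>0$. We only need
the following weaker fact, which we reprove at the end of Section
\ref{weightsec}.

\begin{prop}\label{gap}
There is $p_0\in\N^*$ such that for all $p\geq p_0$ and $t\in[0,1]$,
\begin{equation}
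\Spec(H)\subset[-1/4,1/4]\cup[3/4,+\infty[\,.
\end{equation}
\end{prop}

For $p\geq p_0$, the \emph{quantum space} $\HH_{p,t}$ is the sum of the
eigenspaces of $H$ with eigenvalue in $[-1/4,1/4]$. We write $P_{p,t}$, or
simply $P_t$ or $P$, for the orthogonal projection onto it. It has finite rank
and is a contour integral of the resolvent, so that for fixed $p$ its kernel is
smooth, jointly with $t$. Hence the $\HH_{p,t}$ form a vector bundle $\HH_p$
over $[0,1]$. The value of $p_0$ is irrelevant, since finitely many values of
$p$ can be absorbed in the constants of our estimates.

The notation $O(p^m)$ always refers to the operator norm, uniformly in
$t\in[0,1]$. Sections of $\End(E)$ and vector fields are understood to be
smooth over $[0,1]\times X$ and independent of $p$, and vector fields take
their values in $TX_\C$.

\begin{defi}\label{toepconn}
A \emph{Toeplitz connection} is a family of connections on the bundles $\HH_p$
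of the form $\nabla^p_{\partial_t}=P\partial_t+K$, where
$K=K_{p,t}\in\End(\HH_{p,t})$ satisfies
\begin{equation}\label{Kexp}
KP=\sum_{l=0}^{k-1}p^{-l}P\sigma_lP+O(p^{-k})\quad\text{for all }k\in\N,
\end{equation}
for some sections $\sigma_l$ of $\End(E)$. We write
$\tau^{E,\sigma}_t:E_0\to E_t$ for the parallel transport of
$\nabla^E_{\partial_t}+\sigma_0$.
\end{defi}

Let us finally choose a frame adapted to the path. Write $P^{(1,0)}_t$ for the
projection onto $T^{(1,0)}X_t$ along $T^{(0,1)}X_t$, and let
$\tau_t:T^{(1,0)}X_0\to T^{(1,0)}X_t$ be the parallel transport of
$P^{(1,0)}_t\partial_t$. Thus a section $w$ of $T^{(1,0)}X_t$ is parallel if
and only if $\dot w\in T^{(0,1)}X_t$. The Hermitian product of $T^{(1,0)}X_t$
is
\begin{equation}\label{herm}
g_t(v,\bar w)=\ii\,\om(\bar w,v)\,.
\end{equation}
As $T^{(1,0)}X_t$ and $T^{(0,1)}X_t$ are Lagrangian, \eqref{herm} is constant
in $t$ for parallel $v$ and $w$, so that $\tau_t$ is unitary. Multiply finitely
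many local unitary frames of $T^{(1,0)}X_0$ by real cut-off functions whose
squares add up to $1$, and apply $\tau_t$. This gives a finite family of
global vector fields $w_a\in T^{(1,0)}X_t$ with
\begin{equation}\label{frame}
\dot w_a\in T^{(0,1)}X_t\quad\text{and}\quad
v=\sum_a g_t(v,\bar w_a)\,w_a\ \text{ for all }v\in T^{(1,0)}X_t\,.
\end{equation}
In particular, $\Tr[A]=\sum_a g_t(Aw_a,\bar w_a)$ for
$A\in\End(T^{(1,0)}X_t)$, and
\begin{equation}\label{bochner}
\nabla^*\nabla=\sum_a\big(\nabla_{w_a}^*\nabla_{w_a}
+\nabla_{\bar w_a}^*\nabla_{\bar w_a}\big)\,.
\end{equation}

\subsection{Weights of differential operators}\label{weightsec}

\begin{defi}
A \emph{monomial} is a family of operators, indexed by $p$ and $t$, of the form
$p^jA_1\cdots A_q$, where $j\in\Z$ and each $A_i$ is either a section of
$\End(E)$ or the covariant derivative $\nabla_V$ along a vector field $V$. Its
\emph{order} is the number $r$ of covariant derivatives among the $A_i$, and
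its \emph{weight} is $2j+r$. For $m\in\Z$, we write $\DD^m$ for the vector
space spanned by the monomials of weight at most $m$.
\end{defi}

Clearly $\DD^m\DD^{m'}\subset\DD^{m+m'}$. Each $\DD^m$ is stable under formal
adjoints and under $\partial_t$, because
$\nabla_V^*=-\nabla_{\bar V}-\dive\bar V$ and because
$\partial_t(\nabla_V)-\nabla_{\dot V}$ is a section of $\End(E)$. For vector
fields $U,V$ and a section $f$ of $\End(E)$, condition \eqref{preq} gives
\begin{equation}\label{comm}
\begin{split}
[\nabla_V,f]&=\nabla^{\End(E)}_Vf\,,\\
[\nabla_U,\nabla_V]&=-2\pi\ii\,p\,\om(U,V)+\nabla_{[U,V]}+R^E(U,V)\,.
\end{split}
\end{equation}
Hence moving a covariant derivative inside a monomial only creates monomials of
smaller order, whose weight is not larger.

By \eqref{herm} and \eqref{comm}, vector fields $Z,W\in T^{(1,0)}X_t$ satisfy
\begin{equation}\label{ccr}
[\nabla_{\bar W},\nabla_Z]\equiv-2\pi p\,g_t(Z,\bar W)\,,\qquad
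[\nabla_W,\nabla_Z]\equiv[\nabla_{\bar W},\nabla_{\bar Z}]\equiv0\mod\DD^1.
\end{equation}
Since $\sum_ag_t(w_a,\bar w_a)=n$, we deduce from \eqref{Hdef} and
\eqref{bochner} that $H\in\DD^0$ and
\begin{equation}\label{Hsymb}
H\equiv-\frac{1}{2\pi p}\sum_a\nabla_{w_a}\nabla_{\bar w_a}\mod\DD^{-1}.
\end{equation}
Our main tool is the derivation
\begin{equation}
\delta:=[H,\,\cdot\,]\,,
\end{equation}
which preserves each $\DD^m$ and satisfies $(\delta D)^*=-\delta(D^*)$. From
\eqref{frame} and \eqref{comm}--\eqref{Hsymb}, for any section $f$ of $\End(E)$
and any vector field $Z\in T^{(1,0)}X_t$, we get
\begin{equation}\label{ladder}
\delta f\in\DD^{-1},\qquad
\delta\nabla_Z-\nabla_Z\in\DD^0,\qquad
\delta\nabla_{\bar Z}+\nabla_{\bar Z}\in\DD^0.
\end{equation}

The next lemma shows that the weight controls the size of an operator on
states of bounded energy. It does not use Proposition \ref{gap}.

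\begin{lem}\label{size}
Let $Q=Q_{p,t}$ be the spectral projection of $H$ on a fixed bounded interval.
Then $DQ=O(p^{m/2})$ and $QD=O(p^{m/2})$ for any $D\in\DD^m$.
\end{lem}

\begin{proof}
Call \emph{word} of length $r$ an operator
$W=p^{-r/2}\nabla_{\xi_1}\cdots\nabla_{\xi_r}$, where each $\xi_i$ is one of
the $w_a$ or $\bar w_a$. Let $N_r=N_r(p,t)$ be the maximum of $\|WQ\|$ over the
finitely many words of length at most $r$. It is finite, as the range of $Q$ is
a finite dimensional space of smooth sections. Let $D$ be a monomial of weight
at most $m$ and order at most $r$. Expanding its vector fields by \eqref{frame}
and moving all coefficients to the left, we get
\begin{equation}\label{DQ}
\|DQ\|\leq C\,p^{m/2}N_r\,,
\end{equation}
where here and below, constants are independent of $p$ and $t$. It thus
suffices to bound each $N_r$ uniformly, the estimate for $QD$ following by
taking adjoints.

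Let $W$ be a word of length $r$. As $H$ is a sum of monomials of weight at most
$0$ and order at most $2$, \eqref{comm} shows that $p^{r/2}\delta W$ is a sum
of monomials of weight at most $r$ and order at most $r+1$. By \eqref{DQ},
\begin{equation}
\|HWQ\|\leq\|WQ\|\,\|HQ\|+\|(\delta W)Q\|\leq CN_{r+1}\,.
\end{equation}
Set $u=WQs$ with $\|s\|\leq1$, and let $\xi$ be one of the $w_a$ or $\bar w_a$.
Then \eqref{Hdef} and \eqref{bochner} give
\begin{equation}
\|p^{-1/2}\nabla_\xi u\|^2\leq4\pi\langle Hu,u\rangle+C\|u\|^2
\leq C'N_rN_{r+1}\,.
\end{equation}
Thus $N_{r+1}^2\leq C_rN_rN_{r+1}$, so that $N_{r+1}\leq C_rN_r$. As
$N_0\leq1$, the result follows by induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gap}]
Set $b_a=(2\pi p)^{-1/2}\nabla_{\bar w_a}$. By \eqref{Hsymb} and
\eqref{ladder}, we have
\begin{equation}
\sum_ab_a^*b_a\equiv H\,,\qquad
\sum_{a,c}(b_cb_a)^*b_cb_a\equiv\sum_ab_a^*Hb_a\equiv H(H-1)\mod\DD^{-1},
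\end{equation}
and both left hand sides are non-negative. By \eqref{Hdef}, the eigenvalues
$\lambda\leq1$ of $H$ lie in a fixed bounded interval. Testing these identities
on an eigensection and using Lemma \ref{size}, we find that they satisfy
$\lambda\geq-Cp^{-1/2}$ and $\lambda(\lambda-1)\geq-Cp^{-1/2}$. For $p$ large,
this excludes $\lambda<-1/4$ and $1/4<\lambda<3/4$.
\end{proof}

\subsection{Jordan decomposition}\label{degsec}

To deal with all orders at once, we pass to the spaces of \emph{formal
operators}
\begin{equation}
\hD^m:=\varprojlim_{N}\,\DD^m/\DD^{-N}.
\end{equation}
A formal operator is represented by a series of elements of $\DD^m$ whose
weights tend to $-\infty$. Products, adjoints and $\delta$ extend to formal
operators.

\begin{nota}
We write $A\sim B$ if for every $k\in\N$, we have $A-B=O(p^{-k})$ once the
formal operators in $A$ and $B$ are replaced by representatives modulo
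$\DD^{-N}$, with $N$ large enough. In such formulas, formal operators always
stand next to $P_t$ or $P_0$, so that the choice of representatives does not
matter by Lemma \ref{size}.
\end{nota}

We say that $D\in\hD^m$ has \emph{degree} $j\in\Z$ if its class in each
$\DD^m/\DD^{-N}$ is annihilated by some power of $\delta-j$. Its adjoint then
has degree $-j$.

\begin{lem}\label{jordan}
Each quotient $\DD^m/\DD^{-N}$ is the direct sum of the generalized eigenspaces
of $\delta$ with integer eigenvalues. Consequently, any $D\in\hD^m$ has a
unique decomposition
\begin{equation}
D=\sum_{j\in\Z}D_{[j]}\,,
\end{equation}
finite modulo each $\hD^{-N}$, with $D_{[j]}\in\hD^m$ of degree $j$. If
$(\delta-j)D\in\hD^{m-1}$, then $D-D_{[j]}\in\hD^{m-1}$.
\end{lem}

\begin{proof}
The space $\DD^m$ is spanned by monomials in which each vector field is of type
$(1,0)$ or $(0,1)$ for $J_t$. As $\delta$ is a derivation, \eqref{ladder} shows
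that $\delta-j$ sends such a monomial into $\DD^{m-1}$, where $j$ is the number
of vector fields of type $(1,0)$ minus the number of those of type $(0,1)$.
Hence any element of $\DD^m$ is sent into $\DD^{m-1}$ by a finite product of
factors $\delta-j$ with $j\in\Z$. By iteration, it is sent into $\DD^{-N}$ by
another such product. The first assertion is then the primary decomposition of
linear algebra. The maps between the quotients commute with $\delta$, so that
these decompositions are compatible and pass to the limit. The last assertion
is read in $\DD^m/\DD^{m-1}$.
\end{proof}

An operator of degree $j$ shifts the energy by about $j$, and the spectral gap
then determines how it interacts with $P$.

\begin{lem}\label{shift}
Let $p\geq p_0$, and let $B$ be an operator with smooth kernel such that
$B=BP$. If $j\leq-1$, or if $j=0$ and $PB=0$, then
\begin{equation}\label{sylv}
\|B\|\leq2\,\|(\delta-j)B\|\,.
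\end{equation}
Furthermore, a formal operator $D$ of degree $j$ satisfies
\begin{equation}\label{select}
DP\sim0\ \text{ if }j<0\,,\qquad
PD\sim0\ \text{ if }j>0\,,\qquad
PD\sim PDP\ \text{ if }j=0\,.
\end{equation}
\end{lem}

\begin{proof}
We have $(\delta-j)B=(H-j)B-B\,PH$. In both cases, Proposition \ref{gap} gives
$\|(H-j)B\|\geq\frac34\|B\|$ and $\|PH\|\leq\frac14$. This proves \eqref{sylv}.

Let $D$ have degree $j\leq0$, and set $Q=1$ if $j<0$ and $Q=1-P$ if $j=0$.
Given $N$, choose a representative $D'$ of $D$ modulo $\DD^{-N}$ and $r\in\N$
such that $(\delta-j)^rD'\in\DD^{-N}$. As $H$ commutes with $P$ and $Q$,
applying \eqref{sylv} $r$ times and then Lemma \ref{size} yields
\begin{equation}
\|QD'P\|\leq2^r\,\big\|Q\big((\delta-j)^rD'\big)P\big\|\leq Cp^{-N/2}.
\end{equation}
Thus $DP\sim0$ if $j<0$, and $(1-P)DP\sim0$ if $j=0$. The last two relations in
\eqref{select} follow by applying this to $D^*$ and taking adjoints.
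\end{proof}

For a general formal operator $D$, set $D_-:=\sum_{j<0}D_{[j]}$. Only finitely
many components matter at each order, so that we can sum \eqref{select} over
$j$ to get
\begin{equation}\label{blocks}
PDP\sim PD_{[0]}\quad\text{and}\quad PD(1-P)\sim PD_-\,.
\end{equation}

\section{Toeplitz operators}\label{toepsec}

In Section \ref{linsec}, we study the function giving the first coefficient. In
Section \ref{ordersec}, we show that formal operators induce Toeplitz operators
from $\HH_{p,0}$ to $\HH_{p,t}$. In Section \ref{ptsec}, we compute the
derivative of $P$ and prove the main theorem.

\subsection{Linear model}\label{linsec}

By \eqref{herm}, the form $v\mapsto\ii\,\om(\bar v,v)$ is positive definite on
$T^{(1,0)}X_t$ and negative definite on $T^{(0,1)}X_0$. Therefore
\begin{equation}\label{split}
TX_\C=T^{(1,0)}X_t\oplus T^{(0,1)}X_0\,.
\end{equation}
Let $\Pi=\Pi_t^0$ be the projection onto the first summand. It restricts to an
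isomorphism from $T^{(1,0)}X_0$ to $T^{(1,0)}X_t$, and the notations $\Pi^{-1}$
and $\det(\Pi)$ refer to this restriction. Following \cite[\S\,3.1]{Ioo}, we
set
\begin{equation}\label{mudef}
\mu_t:=\exp\Big(-\frac14\int_0^t\Tr\big[\Pi_u^0J_0\dot J_u\big]\,du\Big)
\in\cinf(X,\C)\,.
\end{equation}
The second formula below is \cite[Lem.\,5.1]{Ioo}, which we prove again here.

\begin{lem}\label{mulem}
For all $t\in[0,1]$, we have
\begin{equation}\label{mufla}
\frac{\dot\mu_t}{\mu_t}=\frac12\sum_ag_t(\Pi\dot w_a,\bar w_a)
\quad\text{and}\quad
\overline\mu_t^{\,2}=\det(\overline{\Pi_t^0})^{-1}\tau_t^{K_X}.
\end{equation}
\end{lem}

\begin{proof}
Differentiating $J_tw_a=\ii\,w_a$ and using \eqref{frame}, we get
$\dot J_tw_a=2\ii\,\dot w_a$. As $\Pi$ vanishes on $T^{(0,1)}X_0$, we have
$\Pi J_0=\ii\,\Pi$, so that $\Pi J_0\dot J_tw_a=-2\Pi\dot w_a$. The range of
$\Pi J_0\dot J_t$ lies in $T^{(1,0)}X_t$, and computing its trace on this
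subspace gives the first formula.

Set $M_t:=P_0^{(1,0)}\tau_t\in\End(T^{(1,0)}X_0)$. From $\Pi P_0^{(1,0)}=\Pi$,
we get $\Pi M_t=\tau_t$ and $\Pi\dot M_t=\Pi\dot\tau_t$. Since
$\dot w_a=\dot\tau_t\tau_t^{-1}w_a$, the first formula becomes
\begin{equation}
2\,\frac{\dot\mu_t}{\mu_t}=\Tr\big[\Pi\dot\tau_t\tau_t^{-1}\big]
=\Tr\big[\Pi\dot M_tM_t^{-1}\Pi^{-1}\big]
=\frac{\partial_t\det M_t}{\det M_t}\,.
\end{equation}
As $M_0=\Id$, this shows that $\mu_t^2=\det M_t=\det(\Pi)^{-1}\det(\tau_t)$.
The second formula is the complex conjugate of this identity, because
$\tau_t^{K_X}=\det(\overline{\tau_t})$ by definition.
\end{proof}

\subsection{Normal ordering}\label{ordersec}

The following result takes the place of the criterion for Toeplitz operators of
\cite[\S\,3.2]{Ioo}.

\begin{prop}\label{order}
For any $D\in\hD^0$, there are sections $f_l$ of $\End(E)$, $l\in\N$, such that
\begin{equation}\label{orderfla}
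P_tDP_0\sim\sum_{l=0}^\infty p^{-l}P_tf_lP_0\,.
\end{equation}
If $D\equiv f+p^{-1}\sum_a\nabla_{U_a}\nabla_{V_a}h$ modulo $\hD^{-1}$, for
sections $f,h$ of $\End(E)$ acting by multiplication and finitely many vector
fields $U_a,V_a$, then we can take
\begin{equation}\label{wick}
f_0=f-2\pi\ii\sum_a\om(U_a,\Pi V_a)\,h\,.
\end{equation}
\end{prop}

\begin{proof}
Let $\RR^m\subset\hD^m$ be the subspace of those $D$ for which there is
$D'\in\hD^{m-1}$ with $P_tDP_0\sim P_tD'P_0$. It contains $\hD^{m-1}$. We first
show that for any $A\in\DD^{m-1}$ and any vector fields $Z\in T^{(1,0)}X_t$ and
$Y\in T^{(0,1)}X_0$,
\begin{equation}\label{ends}
\nabla_ZA\in\RR^m\quad\text{and}\quad A\nabla_Y\in\RR^m.
\end{equation}
By \eqref{ladder} and Lemma \ref{jordan}, the formal operator
$R:=\nabla_Z-(\nabla_Z)_{[1]}$ belongs to $\hD^0$, and $P_t\nabla_Z\sim P_tR$
by \eqref{select}. As $AP_0=O(p^{(m-1)/2})$, we get
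$P_t\nabla_ZAP_0\sim P_tRAP_0$, with $RA\in\hD^{m-1}$. Here we used that the
results of Section \ref{diffsec} also hold for $P_0$. Indeed, they apply to the
constant path obtained by freezing $J_t$, $\nabla$ and $\Psi$ at $t=0$, and
this changes neither the spaces $\DD^m$ nor the class of any $\nabla_V$ modulo
$\DD^0$. Removing from $\nabla_Y$ its component of degree $-1$ for this
constant path, we get in the same way $\nabla_YP_0\sim R'P_0$ with
$R'\in\hD^0$. Multiplying on the left by $P_tA=O(p^{(m-1)/2})$ completes the
proof of \eqref{ends}.

Consider now a monomial of weight at most $m$ and of positive order, and pick
one of its covariant derivatives $\nabla_V$. Split it as
$\nabla_{\Pi V}+\nabla_{V-\Pi V}$ according to \eqref{split}, then move the
first term to the far left and the second one to the far right. By \eqref{comm}
and \eqref{ends}, the monomial is equal modulo $\RR^m$ to a sum of monomials of
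weight at most $m$ and of smaller order. By induction on the order, we are left
with monomials $p^jf$ with $2j\leq m$, and these lie in $\DD^{m-1}$ unless
$2j=m$. Thus for any $D\in\hD^m$, there are $D'\in\hD^{m-1}$ and a section $f'$
of $\End(E)$ such that
\begin{equation}\label{step}
P_tDP_0\sim p^{m/2}P_tf'P_0+P_tD'P_0\,,\quad\text{with $f'=0$ if $m$ is odd.}
\end{equation}
Applying \eqref{step} successively for $m=0,-1,-2,\dots$ defines the sequence
$\{f_l\}_{l\in\N}$. After $2k$ steps, the remainder comes from $\hD^{-2k}$ and
is $O(p^{-k})$ by Lemma \ref{size}. This proves \eqref{orderfla}.

Finally, the same procedure gives
\begin{equation}
p^{-1}\nabla_U\nabla_Vh\equiv p^{-1}[\nabla_U,\nabla_{\Pi V}]\,h
\equiv-2\pi\ii\,\om(U,\Pi V)\,h\mod\RR^0,
\end{equation}
so that \eqref{wick} is an admissible choice in the first step.
\end{proof}

\subsection{Expansion of the parallel transport}\label{ptsec}

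We first express the variation of the quantum spaces by a formal operator.

\begin{prop}\label{Pdot}
There is $S\in\hD^0$ such that $P\dot P\sim PS$ and
\begin{equation}\label{Ssymb}
S\equiv\frac{1}{4\pi p}\sum_a\nabla_{\bar w_a}\nabla_{\dot w_a}\mod\hD^{-1}.
\end{equation}
\end{prop}

\begin{proof}
In each quotient $\DD^0/\DD^{-N}$, the map $\delta$ is bijective on the sum of
its generalized eigenspaces with negative eigenvalues. As $\dot H\in\DD^0$,
there is therefore a unique $S\in\hD^0$ with $S=S_-$ and $\delta S=\dot H_-$.

Differentiating $P^2=P$ and $HP=PH$, and multiplying on the left by $P$, we get
\begin{equation}
P\dot PP=0\quad\text{and}\quad\delta(P\dot P)=P\dot H(1-P)\,.
\end{equation}
Set $B:=P\dot P-PS(1-P)$. As $(\dot H-\delta S)_-=0$, formula \eqref{blocks}
gives
\begin{equation}
\delta B=P(\dot H-\delta S)(1-P)\sim0\,.
\end{equation}
For any representative of $S$, we have $B^*=(1-P)B^*P$, so that \eqref{sylv}
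with $j=0$ yields $\|B\|\leq2\|\delta B\|$. Hence $B\sim0$, and
$P\dot P\sim PS(1-P)\sim PS$ by \eqref{blocks} again.

To compute $S$, we differentiate \eqref{Hsymb} and find
\begin{equation}
\dot H\equiv-\frac1{2\pi p}\sum_a\nabla_{\dot w_a}\nabla_{\bar w_a}
-\frac1{2\pi p}\sum_a\nabla_{w_a}\nabla_{\dot{\bar w}_a}\mod\DD^{-1}.
\end{equation}
By \eqref{frame} and \eqref{ladder}, $\delta$ acts on the classes of these two
terms in $\DD^0/\DD^{-1}$ by $-2$ and $2$ respectively. The class of $S$ is
thus $-1/2$ times that of the first term. This is \eqref{Ssymb}, since
$\nabla_{\dot w_a}$ and $\nabla_{\bar w_a}$ commute modulo $\DD^1$ by
\eqref{ccr}.
\end{proof}

We can now prove the main theorem, in the general setting of Section
\ref{setting}.

\begin{theorem}\label{main}
Let $\Tau_{p,t}:\HH_{p,0}\to\HH_{p,t}$ be the parallel transport of a Toeplitz
connection. There are sections $\mu_{l,t}\in\cinf(X,E_t\otimes E_0^*)$,
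$l\in\N$, depending smoothly on $t\in[0,1]$, and constants $C_k>0$, $k\in\N$,
such that
\begin{equation}\label{mainfla}
\Big\|\Tau_{p,t}-\sum_{l=0}^{k-1}p^{-l}P_{p,t}\,\mu_{l,t}\,P_{p,0}\Big\|
\leq C_k\,p^{-k}
\end{equation}
for all $k\in\N$, $p\geq p_0$ and $t\in[0,1]$. The first coefficient is
$\mu_{0,t}=\mu_t\,\tau_t^{E,\sigma}$, with $\mu_t$ given by \eqref{mudef}.
\end{theorem}

\begin{proof}
Set $\sigma:=\sum_lp^{-l}\sigma_l\in\hD^0$. By \eqref{Kexp} and \eqref{blocks},
we have $KP\sim P\sigma P\sim P\sigma_{[0]}$, and
$\sigma_{[0]}\equiv\sigma_0$ modulo $\hD^{-1}$ by \eqref{ladder} and Lemma
\ref{jordan}. For any section $f$ of $\End(E)$, Proposition \ref{Pdot} then
gives
\begin{equation}
\begin{split}
\nabla^p_{\partial_t}(P_tfP_0)&=P_t\dot fP_0+P_t\dot P_tfP_0+KP_tfP_0\\
&\sim P_t\big(\dot f+Sf+\sigma_{[0]}f\big)P_0\,.
\end{split}
\end{equation}
By Proposition \ref{order}, there are sections $F_l(f)$ of $\End(E)$ such that
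\begin{equation}\label{nabexp}
\nabla^p_{\partial_t}(P_tfP_0)\sim\sum_{l=0}^\infty p^{-l}P_tF_l(f)P_0\,.
\end{equation}
Using \eqref{wick} and \eqref{Ssymb}, then \eqref{herm} and \eqref{mufla}, we
can take
\begin{equation}
F_0(f)=\dot f+\sigma_0f-\frac{\ii}{2}\sum_a\om(\bar w_a,\Pi\dot w_a)\,f
=\dot f+\Big(\sigma_0-\frac{\dot\mu_t}{\mu_t}\Big)f\,.
\end{equation}
Define $\mu_{l,t}$ by induction on $l\in\N$ as the solution of
\begin{equation}\label{transport}
F_0(\mu_{l,t})=-\sum_{i=0}^{l-1}F_{l-i}(\mu_{i,t})\,,\qquad
\mu_{0,0}=\Id_{E_0}\,,\qquad\mu_{l,0}=0\ \text{ for }l\geq1\,.
\end{equation}
These are linear ordinary differential equations in $t$, depending smoothly on
the point of $X$, so that their solutions are smooth over $[0,1]\times X$. For
$l=0$, the right hand side vanishes and the solution is
$\mu_t\,\tau_t^{E,\sigma}$.

Fix $k\geq1$ and set $A_t:=\sum_{l=0}^{k-1}p^{-l}P_t\mu_{l,t}P_0$. By
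\eqref{nabexp} and \eqref{transport}, we have
$\nabla^p_{\partial_t}A_t=O(p^{-k})$ and $A_0=P_0$. Given $s\in\HH_{p,0}$ of
norm $1$, the section $u_t:=(A_t-\Tau_{p,t})s$ of $\HH_p$ thus satisfies
$u_0=0$ and $\|\nabla^p_{\partial_t}u_t\|\leq Cp^{-k}$. As $P_tu_t=u_t$ and
$K=O(1)$, we get
\begin{equation}
\partial_t\|u_t\|^2
=2\re\big\langle\nabla^p_{\partial_t}u_t-Ku_t,u_t\big\rangle
\leq C'\big(p^{-2k}+\|u_t\|^2\big)\,,
\end{equation}
with $C'$ independent of $p$, $t$ and $s$. Gr\"onwall's lemma then gives
\eqref{mainfla} for $k\geq1$, and the case $k=0$ follows from the case $k=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainintro}]
Take $E=\C$, $\Psi=0$ and $K=0$, and assume that the $J_t$ are integrable. The
Bochner--Kodaira formula gives $4\pi pH=2\bar\partial^*\bar\partial$ on
sections of $L^p$. The same formula on $(0,1)$-forms shows that the non-zero
eigenvalues of this operator are at least $4\pi p-C$, with $C$ controlled by
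the Ricci curvature of $g_t$, hence uniform in $t$ (see
\cite[\S\,1.4,\,\S\,1.5]{MM07}). For $p$ large, the space $\HH_{p,t}$ of
Section \ref{setting} is therefore the space of holomorphic sections over
$X_t$. The result follows from Theorem \ref{main} and Lemma \ref{mulem}.
\end{proof}

\end{document}
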